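\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\HC}{\hat{C}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\loss}{\mathit{loss}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Dom}{\mathit{Domain}}

\title{Approximation of Convex Recolorings via Centroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a convex coloring of a tree, each color occupies a connected set of
vertices. The convex recoloring problem asks to make a given coloring
convex by changing the colors of a set of vertices of least total
weight. For trees with $n$ vertices and $c$ colors, Moran and Snir
approximated this NP-hard problem within a factor of $3$ in $O(cn^2)$
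time. Bar-Yehuda, Feldman and Rawitz later lowered the factor to
$2+\varepsilon$.

We give a short proof of a stronger statement: a factor of $2$ can be
achieved in $O(cn)$ time. Require each color, if it is used at all, to
appear at a weighted centroid of the vertices that have this color in
the input. This at most doubles the optimum. It also turns convexity
into a condition on single edges, so that the restricted problem is
solved exactly by one recurrence.
\end{abstract}

\section{Introduction}

An attribute of a family of species, called a \emph{character}, colors
their evolutionary tree: each species is colored by the state of the
attribute that it exhibits. If no state arose more than once, then the
species sharing a state form a connected part of the tree, and the
coloring is called \emph{convex}. Observed characters often fail to be
convex. Moran and Snir \cite{MS08} proposed to measure the failure by
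the \emph{recoloring distance}, the least total weight of vertices whose
colors have to change in order to reach a convex coloring. They proved
that computing it is NP-hard, already for unweighted strings (paths).

In \cite{MS07} the same authors gave a 2-approximation for strings in
$O(cn)$ time and, as their main result, a 3-approximation for weighted
trees in $O(cn^2)$ time. Here $n$ is the number of vertices and $c$ is
the number of colors. Their tree algorithm is a recursion with four
cases. Two are local ratio steps, one deletes a subtree, and one
replaces a bicolored subtree by a gadget that encodes three of its
recolorings. Bar-Yehuda, Feldman and Rawitz \cite{BFR08} obtained the
ratio $2+\varepsilon$ in time
$O(n^2+n(1/\varepsilon)^2 4^{1/\varepsilon})$. They first simplify the
instance by local ratio steps, and then solve what remains by a dynamic
program that is exponential in $1/\varepsilon$. Kammer and Tholey
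\cite{KT12} reached the ratio $2+\varepsilon$ on graphs of bounded
treewidth. To our knowledge no better ratio has been published for
general trees; see \cite{LML26} for a recent account of the literature.

We prove the theorem of \cite{MS07}, with ratio $2$ in place of $3$ and
time $O(cn)$ in place of $O(cn^2)$, by an argument that uses no local
ratio steps and never modifies the instance. Each color is assigned an
\emph{anchor}, a weighted centroid of its input vertices. A color whose
block misses its anchor has already lost half of its weight, so giving
it up entirely at most doubles its loss. We may therefore insist that
every block contain its anchor. Once this is required, convexity can be
checked one edge at a time, and the best recoloring is found by a
dynamic program with one entry per vertex and color. Strings need no
separate treatment.

The tools are old, and we prove what we need of them. Centroids go back
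to Jordan \cite{Jor69}, and their weighted version is found in Goldman
\cite{Gol71}. The step of merging a block into a neighbor is used in
\cite{MS07} for a different normalization. Our recurrence is of the kind
used for parsimony by Sankoff \cite{San75} and for packing subtrees by
B\'ar\'any, Edmonds and Wolsey \cite{BEW86}; a very similar one, for
partitioning a tree into parts that contain their centers, appears in
\cite[Section 4.2]{MM16}. Enforcing connection to a given center by
constraints on adjacent pairs is also the idea of Veksler's star shape
prior \cite{Vek08}. What we believe to be new is the reduction of convex
recoloring to the case of centroid anchors.

Section~\ref{sec:prelim} fixes the notation and defines the anchors.
Section~\ref{sec:lower} shows that anchoring costs at most a factor of
$2$. Section~\ref{sec:alg} contains the algorithm and the main theorem,
and Section~\ref{sec:disc} closes with a tight example and some
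questions.

\section{Preliminaries}\label{sec:prelim}

The input is a \emph{weighted colored tree} $(T,C,w)$. Here $T=(V,E)$ is
a tree with $n$ vertices, $C$ maps a set $\Dom(C)\subseteq V$ onto a set
$\CC$ of $c\geq 1$ colors, and $w$ gives each vertex a nonnegative
weight. We root $T$ at an arbitrary vertex $\rho$, and write $T(v)$ for
the set consisting of $v$ and its descendants. Running times count an
arithmetic operation or a comparison as one step.

A \emph{recoloring} is a function $C':V\to\CC$. It is \emph{convex} if
each set $C'^{-1}(d)$ is either empty or induces a subtree; in the
latter case this set is called the \emph{$d$-block}. Let
$\cost(v,d)=w(v)$ if $v\in\Dom(C)$ and $C(v)\neq d$, and let
$\cost(v,d)=0$ otherwise. The cost of $C'$ is
$\cost(C')=\sum_{v\in V}\cost(v,C'(v))$, and $\OPT$ is the least cost of
a convex recoloring.

It is convenient to split the cost by input colors. For $d\in\CC$ and
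$U\subseteq V$, let $w_d(U)$ be the total weight of $U\cap C^{-1}(d)$,
and let $W_d=w_d(V)$. Then
\[
\cost(C')=\sum_{d\in\CC}\loss_d(C'),
\qquad\text{where}\qquad
\loss_d(C')=W_d-w_d\bigl(C'^{-1}(d)\bigr).
\]

If $B\neq V$ is a block of a convex recoloring, then some edge joins $B$
to another block. To \emph{absorb} $B$ is to give all its vertices the
color of that other block. The result is convex and has one block fewer,
and each remaining block either stays the same or grows.%
\footnote{Two common variants of the definition give the same value of
$\OPT$. In \cite{MS07} a partial recoloring is also allowed if it
extends to a total convex one, but extending it cannot raise its cost.
Colors outside $\CC$ do not help either: a block of such a color can be
absorbed, or given any color of $\CC$ if it is all of $V$.}

The last thing we need is the existence of weighted centroids.

\begin{observation}\label{obs:centroid}
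For each color $d$ one can find in $O(n)$ time a vertex $r_d$ such that
$w_d(K)\leq W_d/2$ for every component $K$ of $T-r_d$.
\end{observation}
\begin{proof}
Compute the numbers $w_d(T(v))$ in post order, and let $r_d$ be the
first vertex for which $w_d(T(r_d))\geq W_d/2$. There is such a vertex,
since the root qualifies. A component of $T-r_d$ is either
$V\setminus T(r_d)$, or $T(u)$ for a child $u$ of $r_d$. The bound holds
in the first case because $r_d$ qualifies, and in the second because
$u$, which was visited earlier, does not.
\end{proof}

We fix these vertices and call $r_d$ the \emph{anchor} of $d$. Different
colors may have the same anchor, and $r_d$ need not have color $d$ in
the input.

\section{A Lower Bound via Centroids}\label{sec:lower}

Call a recoloring \emph{anchored} if it is convex and each of its blocks
contains the anchor of its color. An anchored recoloring may leave some
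colors unused. The next lemma says that half the least cost of an
anchored recoloring is a lower bound on $\OPT$.

\begin{lemma}\label{lem:anchor}
There is an anchored recoloring $C'$ with $\cost(C')\leq 2\,\OPT$.
\end{lemma}
\begin{proof}
Start from an optimal convex recoloring $C^*$. As long as some block
misses the anchor of its color, absorb it; this is possible because such
a block is not all of $V$. The number of blocks drops at each step, so
the process ends, with an anchored recoloring $C'$. Consider a color
$d$.

If $C^*(r_d)=d$, then the $d$-block is never absorbed and can only grow.
Hence $\loss_d(C')\leq\loss_d(C^*)$.

If $C^*(r_d)\neq d$, then $(C^*)^{-1}(d)$ is empty or lies within one
component of $T-r_d$. By Observation~\ref{obs:centroid},
$\loss_d(C^*)\geq W_d/2$. Hence
$\loss_d(C')\leq W_d\leq 2\,\loss_d(C^*)$.

Summing over $d$ gives $\cost(C')\leq 2\,\cost(C^*)$.
\end{proof}

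\section{A 2-Approximation Algorithm for Trees}\label{sec:alg}

It remains to find a cheapest anchored recoloring. Deleting an edge
$\{u,v\}$ splits $T$ into two components, the \emph{side} of $u$ and the
side of $v$. When both endpoints are colored, we call the edge
\emph{legal} if they have the same color, or if each endpoint has the
anchor of its color on its own side.

\begin{lemma}\label{lem:local}
A recoloring is anchored if and only if it makes every edge legal.
\end{lemma}
\begin{proof}
Suppose that the recoloring is anchored, and let $\{u,v\}$ be an edge
whose endpoints have different colors. The block of $u$ is connected and
avoids $v$, so it lies on the side of $u$, and so does its anchor. The
same holds for $v$. Thus the edge is legal.

Conversely, suppose that every edge is legal, and let $x$ have color
$d$. Walk along the path from $x$ to $r_d$. At each step from a vertex
$u$ to the next vertex $v$, the anchor $r_d$ is on the side of $v$. So
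if $u$ has color $d$, legality forces $v$ to have color $d$ as well.
Thus every vertex of color $d$ is joined to $r_d$ by a path of color
$d$, and the recoloring is anchored.
\end{proof}

\subsection{A Dynamic Program for Anchored Recolorings}

Let $F(v,d)$ be the least cost of coloring the vertices of $T(v)$ so
that $v$ gets color $d$ and every edge inside $T(v)$ is legal. Sides are
always taken in the whole tree $T$. This value is finite, since all of
$T(v)$ may be colored $d$. Put
\begin{equation}\label{eq:G}
G(v)=\min\{F(v,d): r_d\in T(v)\},
\end{equation}
where the minimum of the empty set is $\infty$.

\begin{claim}\label{cla:rec}
For every vertex $v$ and color $d$,
\begin{equation}\label{eq:F}
F(v,d)=\cost(v,d)+\sum_{u\text{ child of }v}
\begin{cases}
F(u,d) & \text{if } r_d\in T(u),\\
\min\{F(u,d),\,G(u)\} & \text{otherwise.}
\end{cases}
\end{equation}
\end{claim}
\begin{proof}
Give $v$ the color $d$, and let a child $u$ have color $d'$. The side of
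$u$ is $T(u)$. So the edge $\{u,v\}$ is legal exactly when $d'=d$, or
when $r_d\notin T(u)$ and $r_{d'}\in T(u)$. The term of $u$ in
\eqref{eq:F} is the minimum of $F(u,d')$ over these colors $d'$. No edge
joins the subtrees of two different children, so they can be optimized
independently.
\end{proof}

The algorithm evaluates the recurrence and traces back the minimizing
choices.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
$2$-tree-APPROX$(T,C,w)$
\begin{enumerate}
\item For each color $d$, find the anchor $r_d$, and record the vertices
$v$ with $r_d\in T(v)$. These form the path from $r_d$ to $\rho$.
\item For each vertex $v$ in post order, compute $F(v,d)$ for all $d$ by
\eqref{eq:F}, and then $G(v)$ by \eqref{eq:G}. If $G(v)<\infty$, store a
color $b(v)$ that attains the minimum in \eqref{eq:G}.
\item Set $\HC(\rho)=b(\rho)$. Visit the other vertices $u$ in pre
order. If the parent of $u$ received color $d$, set $\HC(u)=b(u)$ when
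$r_d\notin T(u)$ and $G(u)<F(u,d)$, and set $\HC(u)=d$ otherwise.
\item Return $\HC$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Correctness and complexity}

All anchors lie in $T(\rho)=V$, so $G(\rho)=\min_d F(\rho,d)$ is the
least cost of a recoloring that makes every edge legal. By
Claim~\ref{cla:rec}, Step~2 computes this value and Step~3 constructs a
recoloring $\HC$ that attains it. By Lemma~\ref{lem:local}, $\HC$ is a
cheapest anchored recoloring. In particular it is convex, and
Lemma~\ref{lem:anchor} gives $\cost(\HC)\leq 2\,\OPT$.

Step~1 takes $O(n)$ time per color. Step~2 takes $O(c(k+1))$ time at a
vertex with $k$ children, which is $O(cn)$ in total. Step~3 takes $O(n)$
time. This proves the main result.

\begin{theorem}\label{thm:main}
Given a tree with $n$ vertices, nonnegative vertex weights and a total
or partial coloring by $c$ colors, Algorithm $2$-tree-APPROX returns in
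$O(cn)$ time a total convex recoloring of cost at most $2\,\OPT$.
\end{theorem}

Theorem~\ref{thm:main} contains both approximation results of
\cite{MS07}: ratio $3$ in $O(cn^2)$ time for trees, and ratio $2$ in
$O(cn)$ time for strings.

\section{Discussion and Future Work}\label{sec:disc}

The factor $2$ is tight for this algorithm, even on strings. Take the
path $v_1,\dots,v_5$ with colors red, green, red, blue, red and weights
$1,2,\varepsilon,2,1$, where $0<\varepsilon<1$. The only possible anchor
for red is $v_3$. An anchored recoloring that keeps $v_1$ or $v_5$ red
must change the color of $v_2$ or $v_4$, and any other one changes both
$v_1$ and $v_5$. Either way it costs at least $2$. But the convex
recoloring red, green, green, blue, blue costs only $1+\varepsilon$.

We leave three questions.
\begin{itemize}
\item Can a ratio below $2$ be achieved on trees? In the example, a
better anchor for red would be $v_1$, so one might try to choose among
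several candidate anchors for each color.
\item Does a similar argument, with centroid bags of a tree
decomposition as anchors, simplify the result of \cite{KT12} for bounded
treewidth?
\item Claim~\ref{cla:rec} holds for arbitrary costs $\cost(v,d)$, as in
the non-uniform model of \cite{MS08}, whereas Lemma~\ref{lem:anchor}
uses that the price of changing a vertex does not depend on its new
color. For which other cost functions can good anchors be found?
\end{itemize}

\end{document}
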